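\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nodal solutions for generic metrics]{Nodal solutions of supercritical Yamabe-type equations for generic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any closed connected manifold of dimension $n\geq 3$, let $\lambda>0$, and let $1<q<\frac{n+1}{n-3}$ be different from the critical Sobolev exponent. We prove that for a $C^\infty$-generic metric $g$ and every $k\geq1$ the equation $-\Delta_g u+\lambda u=\lambda|u|^{q-1}u$ has infinitely many solutions whose nodal set has exactly $k$ connected components. No symmetry or curvature condition is imposed, and $q$ need not be close to any special value. In dimension three all supercritical exponents are covered.
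\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\geq3$. For $\lambda>0$ and $q>1$ we consider the {\it Yamabe-type equation}
\begin{equation}\label{YTE}
-\Delta_g u+\lambda u=\lambda|u|^{q-1}u .
\end{equation}
Write $p_n=\frac{n+2}{n-2}$, and $p_2=\infty$. When $q=p_n$ and the scalar curvature of $g$ equals $\frac{4(n-1)}{n-2}\lambda$, this is the Yamabe equation. We are interested in {\it nodal}, that is sign-changing, solutions. Two basic questions are whether they exist in the {\it supercritical} case $q>p_n$, where the Sobolev embedding fails, and whether the number of components of the nodal set can be prescribed.

Both questions have been studied under symmetry assumptions. Invariant nodal solutions of the critical equation go back to W. Ding \cite{Ding}; see also \cite{CF}. J. C. Fern\'andez and J. Petean \cite{FP} prescribed the number of nodal components on the round sphere, and supercritical exponents on the sphere were treated in \cite{FPP}. J. Julio-Batalla and J. Petean \cite{JP} proved that on a cohomogeneity one manifold of positive Ricci curvature, whose smallest orbit has dimension $d$, equation (\ref{YTE}) has a solution with exactly $k$ nodal components for every $k$ and every $q<p_{n-d}$. Recently P. Stefaniak \cite{St} obtained unbounded continua of nodal solutions for cohomogeneity one actions, also for some supercritical exponents.

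Much less is known without symmetry. For $q<p_n$ there are infinitely many solutions by the method of \cite{AR}, but this method does not prescribe the number of nodal domains. For the Yamabe equation, B. Ammann and E. Humbert \cite{AH} found a nodal solution when the Yamabe constant is positive, $n\geq11$ and $g$ is not locally conformally flat. For $q>p_n$, apart from bifurcation from the constants, the constructions we know of require symmetry or an exponent tending to a special value. For instance, A. M. Micheletti, A. Pistoia and J. V\'etois \cite{MPV} let $q\to p_n$. J. D\'avila, A. Pistoia and G. Vaira \cite{DPV}, following \cite{DMP}, let $q\to p_{n-1}$ and obtain positive solutions concentrating on a closed geodesic. See \cite{DeMP} for higher critical exponents. We are not aware of an earlier result which gives nodal solutions on a general closed manifold for a prescribed supercritical exponent.

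\vspace{.3cm}

In this article we answer both questions for generic metrics, for all noncritical $q<p_{n-1}$. We say that $u$ has {\it nodal type $k$} if $0$ is a regular value of $u$ and $\{u\leq0\}$ is the disjoint union of closed tubular neighborhoods of $k$ embedded circles. The nodal set then has exactly $k$ components, each an $S^{n-2}$-bundle over a circle, and $u$ has exactly $k+1$ nodal domains. A solution is {\it nondegenerate} if the linearized equation has only the zero solution. The space of smooth metrics carries the $C^\infty$ topology, and {\it generic} means belonging to a residual set. We will prove:

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $n\geq3$, let $\lambda>0$, and let
$$1<q<\frac{n+1}{n-3},\qquad q\neq\frac{n+2}{n-2}.$$
For every positive integer $k$ and every $E>0$, the set of metrics for which (\ref{YTE}) has a nondegenerate solution of nodal type $k$ with $\int_M|u|^{q+1}>E$ is open and dense. Consequently, for a generic metric and every $k\geq1$, equation (\ref{YTE}) has infinitely many solutions whose nodal set has exactly $k$ connected components.
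\end{theorem}

The bound on $q$ is the one given by \cite{JP} when the smallest orbit is a circle. Here a closed geodesic takes the place of that orbit. In dimension three there is no upper bound:

\begin{corollary}
Let $M$ be a closed connected $3$-manifold, $\lambda>0$ and $q>1$, $q\neq5$. Equation (\ref{YTE}) has a nodal solution for all metrics in an open dense set. If $M$ is orientable, then for a generic metric and every $k$ it has infinitely many solutions whose nodal set consists of exactly $k$ tori.
\end{corollary}

One residual set of metrics also serves for most values of the parameters:

\begin{corollary}\label{param}
For a generic metric $g$ on $M$ there is a residual set of pairs $(\lambda,q)$ in $(0,\infty)\times(1,p_{n-1})$ for which (\ref{YTE}) has infinitely many solutions of each nodal type.
\end{corollary}

The theorem does not decide what happens for one particular metric, and the method does not apply to $q=p_n$ or to $q\geq p_{n-1}$.

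The solutions oscillate rapidly along a thin two-dimensional torus around a closed geodesic, and decay away from it. They consist of $k$ positive and $k$ negative filaments winding around the torus. We construct them to arbitrary order by a modulation expansion in the sense of Whitham \cite{Wh}. The cross-section of a filament is a positive solution of $-\Delta U=U^q$ in a slab of dimension $n-1$, where $q$ is subcritical. Related profiles were arranged with alternating signs in \cite{ACP}, for subcritical problems in tubes. E. N. Dancer \cite{Da} showed that a nondegenerate profile exists for most $q$; since we need one for every $q$, we include a proof.

Concentration along submanifolds usually leads to resonances \cite{MM,DMP}. We avoid them by using the metric as an unknown. Small changes of the metric remove the obstructions in the expansion. Then we solve a coercive equation which differs from (\ref{YTE}) only where $u\neq0$ and $du\neq0$, and there an explicit change of the metric absorbs the difference.

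In Section 2 we reduce Theorem \ref{main} to two statements about tori. The first is proved in Section 3. Section 4 treats the slab, and the second statement is proved in Section 5.

\section{Preliminaries: reduction to balanced tori}

From now on $M,\lambda,q$ are as in Theorem \ref{main}. Put
$$m=n-2,\qquad f(u)=|u|^{q-1}u,\qquad \alpha=\frac{2(q+1)}{q-1}-m .$$
The assumptions on $q$ say exactly that $\alpha>1$ and $\alpha\neq2$.

Let $\Sigma\subset M$ be an embedded two-dimensional torus, with induced metric $\gamma$ and second fundamental form $\II$. Let $\omega$ be a closed $1$-form on $\Sigma$ without zeroes, and put $\rho=|\omega|$ and $e=\omega^\sharp/\rho$. We call $(\Sigma,\omega)$ a {\it balanced torus} if
\begin{equation}\label{bal}
\dv_\gamma(\rho^{\alpha-2}\omega^\sharp)=0,\qquad \tr\II=\alpha\,\II(e,e).
\end{equation}
These conditions are unchanged when $\omega$ is multiplied by a nonzero constant. We call the torus {\it rational} if the periods of $\omega$ are commensurable.

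\begin{theorem}\label{tori}
The metrics which admit a rational balanced torus are dense.
\end{theorem}

\begin{theorem}\label{glue}
Suppose that $g$ admits a rational balanced torus, and let $k,l$ be positive integers. There are smooth metrics $g_i$ converging to $g$ in $C^l$, and nondegenerate solutions $u_i$ of (\ref{YTE}) for $g_i$, of nodal type $k$, with $\int_M|u_i|^{q+1}\to\infty$.
\end{theorem}

These two theorems give the density in Theorem \ref{main}. By the implicit function theorem in $W^{2,p}$, $p>n$, a nondegenerate solution persists under small changes of $(g,\lambda,q)$. It stays nondegenerate and varies continuously in $C^1$, so it keeps its nodal type. This gives openness. The last statement of Theorem \ref{main} follows by intersecting over $k,E\in\mathbb N$. For Corollary \ref{param}, intersect also over a countable dense set of pairs $(\lambda,q)$ with $q\ne p_n$. For a metric in this intersection, the pairs which are good for given $k$ and $E$ form an open dense set.

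\section{Proof of Theorem \ref{tori}}

We first choose the geodesic. Generic simplicity of closed geodesics is known \cite{Ra}; we only need it for one of them.

\begin{lemma}\label{geo}
For a dense set of metrics there is a simple closed geodesic whose normal holonomy has the form $e^{i\beta}\oplus A$ on $\mathbb C\oplus\re^{n-3}$, where $e^{ij\beta}\notin\{1\}\cup\operatorname{spec}A$ for all integers $j\neq0$.
\end{lemma}

\begin{proof}
Every metric has a prime closed geodesic, by the theorem of Lyusternik and Fet \cite{Kl}. If $n=3$ we claim that there is one which preserves orientation. Suppose that $M$ is not orientable, and let $w_1:\pi_1(M)\to\ZZ_2$ be the orientation character. Since the Euler characteristic and $b_3$ vanish, $b_1\geq1$, so there is a surjection $\nu:\pi_1(M)\to\ZZ$.

If $w_1\neq\nu\bmod2$, some class has $\nu$ odd and $w_1=0$. A shortest loop in this class is an odd iterate of a prime geodesic, which therefore has $w_1=0$. If $w_1=\nu\bmod 2$, it suffices to find a nonconstant closed geodesic with $\nu=0$. If $\ker\nu\neq1$, minimize length in a nontrivial class of $\ker\nu$. Otherwise $\pi_1(M)=\ZZ$. Then $M$ is not aspherical, because $H_3(M;\ZZ_2)\ne0$, and the minimax argument of Lyusternik and Fet gives a contractible closed geodesic. This proves the claim.

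The chosen geodesic has finitely many multiple points, and its branches there are not tangent. Since $n\geq3$, we can replace the branches by nearby disjoint geodesic segments, and reconnect them along fixed short arcs which meet no other part of the curve. The new curve is simple. Its curvature vector is $C^\infty$-small and supported in these arcs. It is a geodesic of $e^{2w}g$, where $w$ is a small function supported near the arcs, which vanishes on the curve and whose gradient there is the curvature vector.

The holonomy lies in $O(n-1)$, and in $SO(2)$ if $n=3$. Hence it acts as a rotation on some plane. In Fermi coordinates $(s,y)$, add $2\langle B(s)y,dy\rangle ds$ to the metric near the curve, where $B(s)$ is a small infinitesimal rotation of this plane supported in a short interval. The curve remains a geodesic, $A$ is unchanged, and $\beta$ changes by any prescribed small amount. Only countably many values of $\beta$ have to be avoided.
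\end{proof}

Fix such a metric $g$, and let $s_0$ be the length of the geodesic. In Fermi coordinates $g=ds^2+|dy|^2+O(|y|^2)$, and $(s+s_0,y)$ is identified with $(s,(e^{i\beta}\oplus A)y)$. Let $T$ be the flat torus of pairs $(s,\theta)\in\re\times\re/2\pi\ZZ$ with $(s+s_0,\theta)\sim(s,\theta+\beta)$. For a function $Q$ on $T$, let $\overline Q$ be its mean in $\theta$ and $\widetilde Q=Q-\overline Q$.

The unknown is $x=(a,b,\zeta,z,F)$. Here $a,b,\zeta$ are real functions on $T$, the function $z$ takes values in $\re^{n-3}$ and satisfies $Az(s+s_0,\theta)=z(s,\theta+\beta)$, and $F(s)=(F',F'')\in\mathbb C\oplus\re^{n-3}$ is a normal field along the geodesic. For small $\delta>0$ consider the torus
$$(s,\theta)\mapsto(s,\delta Y),\qquad Y=\big((1+\zeta)e^{i\theta},z\big).$$
Let $\eta^1,\eta^2$ be the orthonormal coframe of the metric induced by $g$ for which $\eta^1$ is a positive multiple of $ds$ and $\eta^2(\partial_\theta)>0$. Then
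$$\eta^1=(1+O(\delta^2))\,ds,\qquad
\eta^2=\delta\big(|Y_\theta|+O(\delta^2)\big)d\theta+\delta\Big(\frac{Y_s\cdot Y_\theta}{|Y_\theta|}+O(\delta)\Big)ds .$$
Since $\alpha>1$, there is $\psi_0\in(0,\pi/2)$ with $\alpha\sin^2\psi_0=1$. Put $\sn=\sin\psi_0$, $\cs=\cos\psi_0$, $\psi=\psi_0+\delta b$, and
\begin{align*}
\omega&=e^{\delta a}(\cos\psi\,\eta^1+\sin\psi\,\eta^2)=P\,ds+\delta Q\,d\theta,\\
\omega^\dagger&=e^{\delta\langle F,Y\rangle+(\alpha-1)\delta a}(\cos\psi\,\eta^2-\sin\psi\,\eta^1)=P^\dagger ds+\delta Q^\dagger d\theta,\\
\mathbf N&=\tr\II-\alpha\,\II(e,e)-(\nabla\langle F,y\rangle)^\perp .
\end{align*}
The last expression is computed with $g$.

Let $g_F=e^{2w}g$, where $w=\langle F,y\rangle/(2-\alpha)$ near the geodesic and $w$ is cut off at a fixed distance. Under this conformal change, $\tr\II-\alpha\II(e,e)$ becomes
\begin{equation}\label{conf}
e^{-2w}\big(\tr\II-\alpha\II(e,e)-(2-\alpha)(\nabla w)^\perp\big).
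\end{equation}
Moreover $\omega^\dagger=|\omega|_{g_F}^{\alpha-2}*\omega$. So the torus is balanced for $g_F$ exactly when $d\omega=d\omega^\dagger=0$ and $\mathbf N=0$.

\begin{lemma}\label{formal}
For every $K$ there is $x=\sum_{j=1}^K\delta^jx_j$ for which $d\omega$, $d\omega^\dagger$ and $\mathbf N$ are $O(\delta^K)$, with all derivatives in $(s,\theta)$.
\end{lemma}

\begin{proof}
Let $\mathbf N'$ and $\mathbf N''$ be the coordinate components of $\mathbf N$ along $e^{i\theta}$ and $\re^{n-3}$. For small $\delta$ and $x$ they determine $\mathbf N$. It is enough to make the following quantities $O(\delta^K)$:
$$\Phi(\delta,x)=\Big(\widetilde Q_s-\frac{P_\theta}{\delta},\ \ \widetilde{Q}^\dagger_s-\frac{P^\dagger_\theta}{\delta},\ \ \overline Q-\sn,\ \ \frac1\delta\Big(\frac{\overline{Q}{}^\dagger}{\cs}-\frac{\overline Q}{\sn}\Big),\ \ \mathbf N',\ \ \mathbf N''\Big).$$
At $\delta=0$ we have $P=\cs$, $P^\dagger=-\sn$ and $Q/\sn=Q^\dagger/\cs=|Y_\theta|$. In the frame dual to $\eta^1,\eta^2$,
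$$\tr\II-\alpha\II(e,e)=(1-\alpha\cos^2\psi)\II_{11}-2\alpha\sin\psi\cos\psi\,\II_{12}+(1-\alpha\sin^2\psi)\II_{22}.$$
Here $\II_{11}=O(\delta)$. Both $\II_{12}$ and $\delta\II_{22}$ are smooth at $\delta=0$, where $\II_{12}=(\zeta_{s\theta}e^{i\theta},z_{s\theta})$ up to terms quadratic in $x$, and $\delta\II_{22}$ is the curvature vector of the curve $Y(s,\cdot)$. Finally $1-\alpha\sin^2\psi=-2(\cs/\sn)\delta b+O(\delta^2)$. Thus $\Phi$ extends smoothly to $\delta=0$, and $\Phi(0,0)=0$. With $\mu=\langle F',e^{i\theta}\rangle$, the components of $D_x\Phi(0,0)x$ are
\begin{align*}
E_1&=\sn\,\widetilde\zeta_s-(\cs\, a-\sn\, b)_\theta,&
E_2&=\cs\,\widetilde\zeta_s+\big((\alpha-1)\sn\, a+\cs\, b+\sn\,\mu\big)_\theta,\\
E_3&=\sn\,\overline\zeta,&
E_4&=(\alpha-2)\overline a-\overline b/(\sn\cs),\\
E_5&=2(\cs/\sn)(b-\zeta_{s\theta})-\mu,&
E_6&=-2(\cs/\sn)z_{s\theta}-F'' .
\end{align*}

We claim that these can be prescribed arbitrarily among trigonometric polynomials in $\theta$ with smooth coefficients, subject to the obvious conditions that $E_1,E_2$ have zero mean and $E_3,E_4$ do not depend on $\theta$. Work with one Fourier mode $e^{ij\theta}$ at a time. For $j=0$ we find $\overline\zeta,\overline b,\overline a,F''$ from $E_3,E_5,E_4,E_6$, using $\alpha\neq2$. For $j\neq0$ we use $(\alpha-1)\sn^2=\cs^2$, which gives
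$$(\cs/\sn)E_1+E_2-\sn\,\partial_\theta E_5=2\cs\,(\widetilde\zeta+\zeta_{\theta\theta})_s+2\sn\,\mu_\theta .$$
If $j=\pm1$ we set $\zeta_j=0$, and this equation determines $F'$. If $|j|\geq2$ it prescribes $\partial_s\zeta_j$. It can be solved with $\zeta_j(s+s_0)=e^{ij\beta}\zeta_j(s)$, because $e^{ij\beta}\neq1$. Then $E_5$ determines $b_j$ and $E_1$ determines $a_j$. Lastly $E_6$ prescribes $\partial_sz_j$, and can be solved because $e^{ij\beta}\notin\operatorname{spec}A$. This proves the claim, with a solution which is again a trigonometric polynomial.

The coefficient of $\delta^j$ in $\Phi(\delta,\sum\delta^ix_i)$ is $D_x\Phi(0,0)x_j$ plus an expression in $x_1,\dots,x_{j-1}$. This expression is built by sums, products, derivatives and means from these functions, from $e^{\pm i\theta}$, and from the Taylor coefficients of $g$ along the geodesic. So it is a trigonometric polynomial, and the $x_j$ can be chosen inductively.
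\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
For small $\delta$ the torus of Lemma \ref{formal} is embedded. By Hodge theory on the fixed torus $T$, there are closed forms $\omega_1=\omega+O(\delta^K)$ and $\omega_2=\omega^\dagger+O(\delta^K)$. We may take the periods of $\omega_1$ to be rational. With $\rho=|\omega|_{g_F}$, the metric induced by $g_F$ is $\rho^{-2}\omega^2+\rho^{2-2\alpha}(\omega^\dagger)^2$. Replace it by $\rho^{-2}\omega_1^2+\rho^{2-2\alpha}\omega_2^2$. Then $|\omega_1|=\rho$ and $\omega_2=\rho^{\alpha-2}*\omega_1$, so $\omega_1$ satisfies the first equation in (\ref{bal}). Extend this change to a tubular neighborhood of the torus of width $c\delta$ by a cutoff. By (\ref{conf}), the error in the second equation is then removed by a conformal factor which equals $1$ on the torus and outside this neighborhood.

After scaling by $\delta^{-1}$ the torus has uniformly bounded geometry. Hence the last two changes are $O(\delta^{K-C(l)})$ in $C^l$, where $C(l)$ does not depend on $K$. Also $g_F-g=O(\delta)$ in $C^l$. Take $K>C(l)$ and let $\delta\to0$.
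\end{proof}

\section{The equation on a slab}

Write points of $\re^m\times\re$ as $(Y,\tau)$, and let $r=|Y|$, $\langle Y\rangle=1+|Y|$ and $D=\{|\tau|<\pi/2\}$. A function is {\it antiperiodic} if it changes sign under $\tau\mapsto\tau+\pi$. A function on $D$ is {\it symmetric} if it depends only on $r$ and $|\tau|$. We regard such a function as a function of $(r,\tau)\in(0,\infty)\times(0,\pi/2)$.

\begin{propo}\label{profile}
There is an antiperiodic solution $U$ of $-\Delta U=f(U)$ which decays exponentially in $Y$, and which in $D$ is positive and symmetric, with $U_r/r<0$ and $U_\tau/\tau<0$. The kernel of $L=-\Delta-f'(U)$ on antiperiodic functions in $L^2(\re^m\times\re/2\pi\ZZ)$ is spanned by $U_{Y_1},\dots,U_{Y_m},U_\tau$.
\end{propo}

We call $v(r,\tau)$ {\it monotone} if it is nonincreasing in both variables, and {\it supermodular} if
$$v(r,\tau)+v(r',\tau')\geq v(r,\tau')+v(r',\tau)\qquad\text{for almost all } r<r',\ \tau<\tau'.$$
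A function $v\geq0$ is {\it TP$_2$} if the same holds with products in place of sums. A convex increasing function of a monotone supermodular function is supermodular. In particular, positive powers of a positive monotone TP$_2$ function are supermodular.

\begin{lemma}\label{TP}
Let $W(r,\tau)$ be bounded and supermodular. Let $\psi>0$ be an $L^2$ eigenfunction of $-\Delta-W$ on $\re^m\times(0,\pi/2)$, with a Dirichlet or a Neumann condition on each face. Then $\psi$ is TP$_2$. If $W$ is monotone, and the conditions are Neumann at $0$ and Dirichlet at $\pi/2$, then $\psi$ is monotone.
\end{lemma}

\begin{proof}
The heat kernels in $r$ and in $\tau$ are transition densities of one-dimensional diffusions, so they are TP$_2$ \cite{KM}. A composition of TP$_2$ kernels is TP$_2$, by the Cauchy--Binet formula. Hence $e^{t\Delta}$ preserves the closed set of TP$_2$ functions in $L^2$. So does multiplication by $e^{tW}$, and by Trotter's formula so does $e^{t(\Delta+W)}$. Being positive, $\psi$ is the ground state. It is therefore a limit of multiples of $e^{t(\Delta+W)}(e^{-r^2}\cos\tau)$. The same argument applies to the set of nonnegative monotone functions.
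\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
{\it Existence.} Let $\mathcal C$ be the set of symmetric monotone $u\geq0$ in $H^1_0(D)$ for which $u^{q-1}$ is supermodular. It is closed under weak limits, since these are almost everywhere limits along a subsequence. As $q<p_{m+1}$, and monotonicity in $r$ prevents loss of mass at infinity, bounded subsets of $\mathcal C$ are precompact in $L^{q+1}$. Hence $\mu=\min\{\int|\nabla u|^2:u\in\mathcal C,\ \|u\|_{q+1}=1\}$ is attained at some $u$.

Extend $u$ by zero and put $W_j(r,\tau)=u^{q-1}(r+1/j,\tau+1/j)$. These functions are bounded, monotone and supermodular, vanish at infinity, and increase to $u^{q-1}$. For large $j$ the minimum $\mu_j$ of $\int|\nabla\psi|^2/\int W_j\psi^2$ on $H^1_0(D)$ is attained at a positive function, which lies in $\mathcal C$ by Lemma \ref{TP}. H\"older's inequality gives $\mu_j\geq\mu$. Therefore $\int|\nabla\psi|^2\geq\mu\int u^{q-1}\psi^2$ for all $\psi\in H^1_0(D)$, with equality at $u$. It follows that $-\Delta u=\mu u^q$.

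Let $U$ be the antiperiodic extension of $\mu^{1/(q-1)}u$. By standard elliptic theory $U$ is $C^3$, is smooth in $D$, and decays exponentially with its derivatives. The strong maximum principle and Hopf's lemma give $U_r/r<0$ and $U_\tau/\tau<0$ in $D$, including on the axes, and $U_\tau<0$ at $\tau=\pi/2$. By Lemma \ref{TP}, $U$ is TP$_2$, so
$$(U^{q-1})_{r\tau}\geq(q-1)^2U^{q-3}U_rU_\tau\geq c\,r\tau$$
on compact subsets of $D$. Thus $U+t\zeta\in\mathcal C$ for every symmetric $\zeta\in C_c^\infty(D)$ and all small $|t|$. The second variation gives
\begin{equation}\label{index}
\int_D|\nabla\zeta|^2-f'(U)\zeta^2\geq0\quad\text{for symmetric }\zeta\in H^1_0(D)\text{ with }\int_DU^q\zeta=0 .
\end{equation}

{\it Reduction to symmetric functions.} Put $Z=-U_\tau$ and $W=f'(U)$. Elements of $\ker L$ decay exponentially. One which is odd in $\tau$ satisfies a Dirichlet condition at $0$ and a Neumann condition at $\pi/2$. So it is a multiple of the ground state $Z$ of that problem. One which is even in $\tau$ vanishes on $\partial D$, and we expand it in spherical harmonics in $Y$. In degree one the ground state is $-U_r$, with eigenvalue zero. In higher degrees the operator is strictly larger. It remains to show that a symmetric $\psi\in\ker L$ vanishes.

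{\it A conjugate function.} Suppose that $\psi\neq0$. For $0\leq\tau\leq\pi$ define
$$\Psi(r,\tau)=\int_0^r(Z_\tau\psi-Z\psi_\tau)(s,\tau)\,s^{m-1}ds .$$
From $LZ=L\psi=0$ we get, for $0<\tau<\pi$,
\begin{equation}\label{conj}
\Psi_r=-r^{m-1}Z^2(\psi/Z)_\tau,\qquad \Psi_\tau=r^{m-1}Z^2(\psi/Z)_r .
\end{equation}
Hence $\dv(r^{1-m}Z^{-2}\nabla\Psi)=0$ in the $(r,\tau)$-plane. The function $\frac2{q-1}U+rU_r+\tau U_\tau$ is annihilated by $L$. Green's formula on $D$ for this function and $\psi$ gives
\begin{equation}\label{flux}
\int_{\tau=\pi/2}Z\psi_\tau\,dY=0 .
\end{equation}
By (\ref{conj}) and (\ref{flux}), $\Psi\to0$ uniformly as $r\to\infty$. Also $\Psi(0,\tau)=0$ and $\Psi(r,\pi-\tau)=\Psi(r,\tau)$.

We claim that $\Psi$ does not change sign. First, $\psi$ has at most two nodal domains in $[0,\infty)\times[0,\pi/2)$. Otherwise a nonzero combination $\zeta$ of its restrictions to two of them would give equality in (\ref{index}). Then $L\zeta=cU^q$, testing with $U$ gives $c=0$, and this contradicts unique continuation.

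If $\Psi$ changes sign, then so does $\Psi(\cdot,0)$, by the maximum principle. This function vanishes at $0$ and $\infty$, and its derivative has the sign of $\psi(\cdot,0)$. After replacing $\psi$ by $-\psi$ if necessary, $\psi(\cdot,0)$ has signs $+,-,+$ at some $r_1<r_2<r_3$. An arc in $\{\psi>0\}$ joins $(r_1,0)$ to $(r_3,0)$, and it encloses the only negative nodal domain. So $\psi\geq0$ just below $\tau=\pi/2$, and Hopf's lemma contradicts (\ref{flux}). This proves the claim, and we may assume $\Psi\geq0$.

{\it Conclusion.} For $0<\tau<\pi/2$ put
$$G(r,\tau)=\int_0^\tau-W_\tau(r,t)\,\frac{Z(r,t)^2}{Z(r,\tau)^2}\,dt .$$
Since $U$ is TP$_2$, the quotient $Z/U$ is nonincreasing in $r$. Hence $-W_\tau=q(q-1)U^{q-1}\,Z/U$ is positive and strictly decreasing in $r$. By Lemma \ref{TP}, $Z$ is TP$_2$, so $Z(r,t)/Z(r,\tau)$ is nonincreasing in $r$ for $t<\tau$. Thus $G$ is bounded and strictly decreasing in $r$.

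Now $LZ_\tau=W_\tau Z$ in $D$, and both $Z_\tau=-U_{\tau\tau}$ and $\psi$ vanish on $\partial D$. Using (\ref{conj}) and integrating by parts over $(0,\infty)\times(0,\pi/2)$, we obtain
$$\iint\Psi_rG\,dr\,d\tau=-\iint\psi\,W_\tau Z\,r^{m-1}dr\,d\tau=-\iint\psi\,(LZ_\tau)\,r^{m-1}dr\,d\tau=0 .$$
The left side equals $-\iint\Psi G_r$, so $\Psi\equiv0$. Then $\psi/Z$ is constant, and it vanishes at $\tau=\pi/2$. This is a contradiction.
\end{proof}

The function $f$ need not be smooth at $0$, so we keep track of regularity in $Y$ and in $\tau$ separately. Let $\cS$ be the space of antiperiodic functions, smooth where $\cos\tau\neq0$, whose $Y$-derivatives of every order (including zero) are continuous and $O(\langle Y\rangle^pe^{-|Y|})$. The power $p$ may depend on the function and on the derivative. Let $\cS^2=\{V:V,V_\tau,V_{\tau\tau}\in\cS\}$. Integrals in $(Y,\tau)$ are now taken over $\re^m\times[0,2\pi]$.

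\begin{lemma}\label{prop}
\begin{enumerate}
\item[(a)] $U\geq c\langle Y\rangle^{-m}e^{-|Y|}\cos\tau$ in $D$.
\item[(b)] $U,U_\tau\in\cS^2$. If $R\in\cS$ is orthogonal to $\ker L$, there is a unique $\psi\in\cS^2$ orthogonal to $\ker L$ with $L\psi=R$.
\item[(c)] $\int U_\tau^2=\alpha c_0$, where $c_0=\int U_{Y_1}^2$.
\item[(d)] In $D$, $(rU_r+\tau U_\tau)/U\to-\infty$ as $U\to0$.
\item[(e)] For all small $t>0$ there is a point of $\{U=t\}$ where $dU\wedge d|\nabla U|^2\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $r\geq1$ compare the superharmonic function $U$ with a small multiple of $h(r)\cos\tau$, where $h$ is the positive decaying radial solution of $\Delta_Yh=h$.

(b) The essential spectrum of $L$ on antiperiodic functions is $[1,\infty)$, so $\psi$ exists in $H^2$, and it is bounded. The Green kernel of $-\Delta$ on these functions is $O(e^{-|Y|})$ for $|Y|\geq1$, and $W=f'(U)$ decays exponentially. Iterating $\psi=(-\Delta)^{-1}(W\psi+R)$ finitely many times shows that, when $R=O(\langle Y\rangle^pe^{-|Y|})$, a bounded solution and its gradient satisfy a bound of the same form. This also applies to $U$.

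Suppose that the $Y$-derivatives $\partial^aU$ with $|a|\leq j$ are $C^1$ and satisfy these bounds together with their gradients. They vanish where $\cos\tau=0$, so by (a) the quotients $\partial^aU/U$ are continuous and of polynomial growth. For $|a|\le j$, $\partial^aW$ is $W$ times a polynomial in these quotients. So it is continuous and decays exponentially. By difference quotients we may then differentiate $LU_{Y_i}=0$ $j$ times in $Y$, which gives the hypothesis for $j+1$. Now $L\psi=R$ and $LU_\tau=0$ can be differentiated in $Y$ any number of times. The second derivatives in $\tau$ are read off from the equations.

(c) Let $I=\int|\nabla U|^2=\int|U|^{q+1}$. Multiplying the equation by $Y_1U_{Y_1}$ gives $c_0=(\frac12-\frac1{q+1})I$. Then $\int U_\tau^2=I-mc_0=\alpha c_0$.

(d) Let $Y^j\to\infty$ along the positive $Y_1$-axis. By Harnack's inequality and monotonicity in $\tau$, the functions $U(Y^j+Y,\tau)/U(Y^j,0)$ are locally bounded. A subsequence converges in $C^2_{loc}$ to a harmonic function of $(Y_1,\tau)$, positive in $D$, zero on $\partial D$ and nonincreasing in $Y_1$. This function is $e^{-Y_1}\cos\tau$. So $h=\log(U/\cos\tau)$, which is $C^1$ on $\overline D$, satisfies $h_r\to-1$ and $h_\tau\to0$ uniformly as $r\to\infty$. The quotient in (d) equals $rh_r+\tau h_\tau-\tau\tan\tau$.

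(e) In the $(r,\tau)$-plane the level set is a regular arc from a point near $(0,\pi/2)$ to a point $(r,0)$ with $r$ large. As $t\to0$, $|\nabla U|$ stays bounded below at the first point and tends to zero at the second.
\end{proof}

\section{Proof of Theorem \ref{glue}}

Let $(\Sigma,\omega)$ be a rational balanced torus. After scaling $\omega$ we may write $\omega=d\varphi$, where $\varphi:\Sigma\to\re/2\pi\ZZ$ represents a primitive class. Choose $\vartheta:\Sigma\to\re/2\pi\ZZ$ so that the two classes form a basis of $H^1(\Sigma;\ZZ)$. For a large integer $N$ put
$$\varphi_N=N\varphi+\vartheta,\qquad \ep=\frac1{kN},\qquad\Lambda=(\log\ep)^2 .$$
The map $\varphi_N$ is a submersion with primitive class, so each of its fibers is a single circle. Also $k\,d\varphi_N=\ep^{-1}\omega+k\,d\vartheta$.

Identify a neighborhood of $\Sigma$ with a neighborhood of the zero section of its normal bundle, with points $(\sigma,y)$. Let $D_a$ be the horizontal lifts of coordinate fields of $\Sigma$ for the normal connection. Then
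$$g^{-1}=\big(\gamma^{ab}+2\langle\II^{ab},y\rangle\big)D_a\otimes D_b+\sum_i\partial_{y_i}\otimes\partial_{y_i}+O(|y|^2).$$
Fix a large integer $K$. We consider metrics $g_\ep$ given near $\Sigma$ by
$$g_\ep^{-1}=g^{-1}+\sum_{j=1}^{K-1}\ep^j\big(h_j^{ab}+\langle F_j,y\rangle\gamma^{ab}\big)D_a\otimes D_b,\qquad h_j(\omega,\omega)=0,$$
with the sum cut off at a fixed distance from $\Sigma$. The symmetric tensors $h_j$ and the normal fields $F_j$ on $\Sigma$ will not depend on $\ep$, so $g_\ep\to g$ in $C^\infty$. Put $\hat g=\ep^{-2}g_\ep$ and
$$\cE(v)=-\Delta_{\hat g}v+\ep^2\lambda v-f(v).$$
Then $u=(\lambda\ep^2)^{-1/(q-1)}v$ solves (\ref{YTE}) for $g_\ep$ if and only if $\cE(v)=0$.

\vspace{.3cm}

We now use functions of $(\sigma,Y,\tau)$, with $Y$ in the normal space at $\sigma$. The spaces $\cS$ and $\cS^2$ are defined as before, with derivatives in both $\sigma$ and $Y$, and with the weight $e^{-\rho(\sigma)|Y|}$. Put
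$$V_0=\rho^{\frac2{q-1}}U(\rho Y,\tau),\qquad L_\sigma=-\Delta_Y-\rho^2\partial_\tau^2-f'(V_0).$$
In the variable $\rho Y$ we have $L_\sigma=\rho^2L$. The operator $L$ is $O(m)$-invariant and independent of $\sigma$, so Lemma \ref{prop}(b) holds for $L_\sigma$ in these spaces.

Let $\kappa\geq0$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The approximate solution is
\begin{equation}\label{ansatz}
\tilde v=\kappa\Big(\frac{\rho|Y|}{\Lambda}\Big)\sum_{j=0}^K\ep^jV_j(\sigma,Y,\tau),\qquad Y=\frac y\ep,\qquad\tau=k\varphi_N(\sigma)+\Theta(\sigma,Y),
\end{equation}
where $\Theta=\sum_{j=1}^K\ep^j\Theta_j$. We require that $V_j\in\cS^2$ vanishes where $\cos\tau=0$, and that $\Theta_j$ is smooth with all derivatives of polynomial growth. By Lemma \ref{prop}(a), all $(\sigma,Y)$-derivatives of $V_j/V_0$, and its first derivative in $\tau$, are continuous and of polynomial growth. So in the {\it tube} $\{\rho|Y|\leq2\Lambda\}$ we have
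\begin{equation}\label{ratio}
\sum_j\ep^jV_j=V_0(1+\varpi),\qquad \varpi=O(\ep^{1/2})\text{ in }C^1 .
\end{equation}
In particular $f(V_0(1+\varpi))=f(V_0)(1+\varpi)^q$ can be expanded to any order in $\ep$.

On functions of $(\sigma,Y,\tau)$, the field $\ep\partial_{y_i}$ acts as $\partial_{Y_i}+\Theta_{Y_i}\partial_\tau$, and $\ep D_a$ acts as $(\omega_a+\ep k\vartheta_a+\ep D_a\Theta)\partial_\tau+\ep D_a$. Taylor's formula gives, in the tube,
\begin{equation}\label{expand}
\cE(\tilde v)=\sum_{j=1}^K\ep^jR_j+O\big(\ep^{K+1}\langle Y\rangle^pe^{-\rho|Y|}\big)+O(\ep^\infty),\qquad R_j\in\cS .
\end{equation}
The last term comes from the cutoff. Since $L_\sigma\partial_\tau V_0=0$ and $h_j(\omega,\omega)=0$, we have
$$R_j=L_\sigma(V_j+\Theta_j\partial_\tau V_0)+R_j',$$
where $R_j'\in\cS$ depends only on the $V_i,\Theta_i,h_i,F_i$ with $i<j$.

\begin{lemma}\label{WKB}
The $V_j,\Theta_j,h_j,F_j$ can be chosen so that $R_1=\dots=R_K=0$.
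\end{lemma}

\begin{proof}
Suppose that $R_j'$ is orthogonal to $\partial_\tau V_0$ and $\nabla_YV_0$ for every $\sigma$. Then we solve $L_\sigma\psi=-R_j'$ in $\cS^2$ and set
$$\Theta_j=(\psi/\partial_\tau V_0)|_{\tau=\pi/2},\qquad V_j=\psi-\Theta_j\partial_\tau V_0 .$$
These have the required properties by Lemma \ref{prop}(a),(b). So we only have to arrange the orthogonality.

For $j=1$, since the volume density is $1-\langle\tr\II,y\rangle+O(|y|^2)$,
\begin{equation}\label{R1}
\begin{split}
R_1'={}&\langle\tr\II,\nabla_YV_0\rangle-2\big(\rho^2\langle\II(e,e),Y\rangle+k\langle\omega,d\vartheta\rangle\big)\partial_\tau^2V_0\\
&-2D_{\omega^\sharp}\partial_\tau V_0-(\dv_\gamma\omega^\sharp)\partial_\tau V_0 .
\end{split}
\end{equation}
By scaling and Lemma \ref{prop}(c), $\int(\partial_{Y_i}V_0)^2=c_0\rho^\alpha$ and $\int(\partial_\tau V_0)^2=\alpha c_0\rho^{\alpha-2}$. For each $i$, integration by parts gives $\int Y_i\,\partial_{Y_i}V_0\,\partial^2_\tau V_0=\frac12\int(\partial_\tau V_0)^2$. The other pairings vanish by parity, and therefore
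\begin{equation}\label{solv}
\begin{split}
\int R_1'\,\partial_\tau V_0&=-\alpha c_0\dv_\gamma(\rho^{\alpha-2}\omega^\sharp),\\
\int R_1'\,\nabla_YV_0&=c_0\rho^\alpha\big(\tr\II-\alpha\II(e,e)\big).
\end{split}
\end{equation}
Both vanish by (\ref{bal}).

Let $j\geq2$ and suppose that $R_1=\dots=R_{j-1}=0$. The pair $(h,F)=(h_{j-1},F_{j-1})$ is still free. Since $h(\omega,\omega)=0$, it first changes the operator at order $\ep^j$. Its contribution to $R_j'$ is the derivative at $t=0$ of (\ref{R1}) when $\gamma^{ab}$ is replaced by $\gamma^{ab}+th^{ab}$ and $\II^{ab}$ by $\II^{ab}+\frac t2F\gamma^{ab}$. This replacement does not change $\rho$ or $V_0$. Let $e,e'$ be an orthonormal frame on $\Sigma$. Differentiating (\ref{solv}), we see that $\int R_j'\partial_\tau V_0$ changes by
$$-\alpha c_0\dv_\gamma\Big(\rho^{\alpha-1}\big(h(e,e')\,e'-\tfrac12h(e',e')\,e\big)\Big).$$
This can be any smooth function with integral zero. The integral $\int R_j'\nabla_YV_0$ changes by $c_0\rho^\alpha(1-\frac\alpha2)F$ plus terms linear in $h$. As $\alpha\neq2$, both integrals can be made to vanish, provided that for $h=F=0$
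\begin{equation}\label{noether}
\int_\Sigma\Big(\int R_j'\,\partial_\tau V_0\Big)dA=0 .
\end{equation}

To prove (\ref{noether}), set all terms not yet chosen equal to zero, and let $\tilde v_t$ be (\ref{ansatz}) with $\tau$ replaced by $\tau+t$. The operator $\cE$ is the gradient of a functional, and $\tilde v_t$ is $2\pi$-periodic in $t$. Hence
$$\int_0^{2\pi}\!\!\int_M\cE(\tilde v_t)\,\partial_t\tilde v_t\;dv_{g_\ep}\,dt=0 .$$
By (\ref{expand}), the left side divided by $\ep^{m+j}$ converges to the left side of (\ref{noether}).
\end{proof}

We make this choice with $K=2J$ even. From now on lengths and derivatives refer to $\hat g$, unless stated otherwise. Constants may depend on $J$ but not on $\ep$, and $\ep$ is small.

Let $w=|U(\rho Y,\tau)|$ in the tube and $w=0$ elsewhere, and let $U_0=\max U$. Given a small $\eta>0$, let $0\leq\chi\leq1$ be a smooth function of $w$, supported in $\{\eta<w<U_0-\eta\}$ and equal to $1$ on $\{2\eta\leq w\leq U_0-2\eta\}$. We have $\cE(\tilde v)=O(\ep^{2J})$ on $M$. On a neighborhood of fixed width of $\operatorname{supp}\chi$ this holds with all derivatives, $\tilde v$ and $\chi$ have bounded derivatives of all orders, and $|\tilde v|$ and $|d\tilde v|$ are bounded below.

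\begin{lemma}\label{coercive}
If $\eta$ is small and $B$ is large, then for all small $\ep$
$$P:=-\Delta_{\hat g}+\ep^2\lambda-f'(\tilde v)+B\chi\ \geq\ \ep^2\lambda .$$
\end{lemma}

\begin{proof}
Cover $\Sigma$, with bounded overlap, by discs of a fixed radius so large that $\tau$ runs through a full period on each. The part $T$ of the tube over one disc is uniformly bi-Lipschitz to the product of the disc and an $m$-ball of radius $2\Lambda$. It contains a ball $T_0$ of fixed radius, centered on $\Sigma$, on which $U_0/4\leq w\leq3U_0/4$. Thus $\chi=1$ on $T_0$.

Choose $b>0$ with $f'(\tilde v)\leq Ce^{-3b|Y|}$. By a chain of Poincar\'e inequalities, the mean of a function $\xi$ on a piece of $T$ of unit size differs from its mean on $T_0$ by at most $C\langle Y\rangle\|\nabla\xi\|_{L^2(T)}$. Summing the Sobolev inequalities on these pieces gives
$$\|e^{-b|Y|}\xi\|^2_{L^{2n/(n-2)}(T)}\leq C\Big(\int_T|\nabla\xi|^2+\int_{T_0}\xi^2\Big),$$
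with $C$ independent of $\ep$ and $\eta$. The sets $\{U=0\}$ and $\{|U|=U_0\}$ have measure zero. So the $L^{n/2}$ norm of $e^{2b|Y|}f'(\tilde v)$ on $T\cap\{\chi<1\}$ tends to zero with $\eta$, uniformly in $\ep$. For small $\eta$, H\"older's inequality and summation over the discs give
$$\int_{\{\chi<1\}}f'(\tilde v)\xi^2\leq\int_M|\nabla\xi|^2+\chi\xi^2 .$$
Now take $B\geq1+\sup f'(\tilde v)$.
\end{proof}

\begin{lemma}\label{correct}
If $J$ is large, there is a function $\xi$ with
\begin{equation}\label{modified}
\cE(\tilde v+\xi)=\chi\,(\ep^J-B\xi),\qquad \ep^{J+n+1}\leq\xi\leq3\ep^{J-n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P'$ differ from $P$ by a potential of size at most $\ep^2\lambda/2$. Then $P'\geq\ep^2\lambda/2$, so its inverse preserves positivity. The volume of $\hat g$ is $O(\ep^{-n})$. Hence the $L^2$ bound and local elliptic estimates give
$$\|P'^{-1}\|_{L^\infty\to L^\infty}\leq C\ep^{-2-n/2}\leq\ep^{-n-1}.$$
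The equation in (\ref{modified}) reads
$$P\xi=\ep^J\chi-\cE(\tilde v)+\big[f(\tilde v+\xi)-f(\tilde v)-f'(\tilde v)\xi\big].$$
On the ball $\|\xi\|_\infty\leq3\ep^{J-n-1}$ the bracket has Lipschitz constant $O(\ep^{(J-n-1)\min\{1,q-1\}})$, which is at most $\ep^{n+2}$ if $J$ is large. The contraction principle gives a solution in this ball.

This solution satisfies $P'\xi=\ep^J\chi-\cE(\tilde v)$, where
$$P'=-\Delta_{\hat g}+\ep^2\lambda+B\chi-Q,\qquad Q=\int_0^1f'(\tilde v+t\xi)\,dt\geq0,\qquad|Q-f'(\tilde v)|\leq\ep^{n+2}.$$
Let $\xi_0=(-\Delta_{\hat g}+\ep^2\lambda+B\chi)^{-1}\chi$. Then $0\leq\xi_0\leq1/B$, and $P'^{-1}\chi\geq\xi_0$. Integrating the equation for $\xi_0$ gives $\int\xi_0\,dv_{g_\ep}\geq c\int\chi\,dv_{g_\ep}\geq c\ep^n$. Moreover
$$(-\Delta_{g_\ep}+\lambda)\xi_0=\ep^{-2}\chi(1-B\xi_0)\geq0 .$$
The Green function of $-\Delta_{g_\ep}+\lambda$ has a uniform positive lower bound, so $\xi_0\geq c\int\xi_0\,dv_{g_\ep}\geq c\ep^n$. Therefore $\xi\geq c\ep^{J+n}-C\ep^{2J-n-1}$, which gives the lower bound when $J>2n+2$.
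\end{proof}

\begin{lemma}\label{nodal}
The function $v=\tilde v+\xi$ has nodal type $k$.
\end{lemma}

\begin{proof}
Outside $\mathcal T=\{\rho|Y|<\Lambda,\ \cos\tau<0\}$, the function $\tilde v$ is nonnegative or $O(\ep^\infty)$. So $v>0$ there.

The set $\Gamma=\{k\varphi_N=\pi\}\subset\Sigma$ consists of $k$ circles. Move from $\Gamma$ along the flow lines of $\omega^\sharp$, transporting $\rho Y$ in parallel. Along these lines $\tau$ increases at a rate comparable to $1$. This identifies $\mathcal T$ with
$$\{(\sigma_0,Y',t):\ \sigma_0\in\Gamma,\ Y'\perp T_{\sigma_0}\Sigma,\ |Y'|<\Lambda,\ |t|<\pi/2\},$$
where $Y'$ is the transport of $\rho Y$ and $t=\tau-\pi$. The radial field $X=Y'\cdot\partial_{Y'}+t\partial_t$ has length $O(\langle Y\rangle)$. We claim that $Xv>0$ at every zero of $v$.

At a zero, $|\tilde v|=\xi$, so $U(Y',t)\to0$ uniformly as $\ep\to0$. By (\ref{ratio}) and Lemma \ref{prop}(d),
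$$X\log|\tilde v|=X\log U(Y',t)+o(1)\longrightarrow-\infty .$$
For a small fixed $c$, the ball of radius $R=c\langle Y\rangle$ around the zero does not meet $\operatorname{supp}\chi$. On this ball
$$\Delta_{\hat g}\xi=\big(\ep^2\lambda-Q+\cE(\tilde v)/\xi\big)\xi .$$
The coefficient is $O(R^{-2})$, because $f'(\tilde v)$ decays exponentially in $|Y|$, the remaining terms are $O(\ep)$, and $R=O(\Lambda)$. Harnack's inequality and the interior gradient estimate give $|\nabla\xi|\leq C\xi/R$ at the center. Thus $X\log\xi$ is bounded, and $Xv=\xi\,(X\log\xi-X\log|\tilde v|)>0$.

In each fiber over $\Gamma$, the function $v$ is negative at the origin and positive on the boundary. By the claim it has exactly one zero on each ray, and this zero is simple. The lemma follows.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{glue}]
{\it An exact solution.} Put $G(v)=\ep^2\lambda v-f(v)$. Then (\ref{modified}) says that $\Delta_{\hat g}v=a\,G(v)$, where
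$$a=1-\frac{\chi\,(\ep^J-B\xi)}{G(v)}$$
near $\operatorname{supp}\chi$, and $a=1$ elsewhere. Near $\operatorname{supp}\chi$, interior elliptic estimates show that $\xi$ is smooth and $O(\ep^{J-n-1})$ with all derivatives. In particular $|G(v)|$ and $|dv|$ are bounded below there, and $a-1=O(\ep^{J-n-1})$ with all derivatives. Put $\nu=dv/|dv|_{g_\ep}$ and define
$$g'=a\,\nu\otimes\nu+a^{\frac1{n-1}}\,(g_\ep-\nu\otimes\nu).$$
This is a smooth metric on $M$, equal to $g_\ep$ outside $\operatorname{supp}\chi$. Its volume form is $a\,dv_{g_\ep}$, and $\nabla_{g'}v=a^{-1}\nabla_{g_\ep}v$. Hence
$$\ep^2\Delta_{g'}v=a^{-1}\Delta_{\hat g}v=G(v).$$
So $u=(\lambda\ep^2)^{-1/(q-1)}v$ solves (\ref{YTE}) for $g'$. It has nodal type $k$, and $\int_M|u|^{q+1}dv_{g'}\geq c\ep^{-\alpha}$. In the $C^l$ norm of $g$ we have $g'-g_\ep=O(\ep^{J-n-1-l})$. Taking $J>n+1+l$, we get $g'\to g$ in $C^l$ as $N\to\infty$.

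{\it Nondegeneracy.} We use a perturbation argument in the spirit of \cite{Uh}. Near a point of $\operatorname{supp}\chi$, the function $v$ is $C^2$-close to a rescaling of $\pm U$ that is constant in one extra Euclidean variable. By Lemma \ref{prop}(e) with $t=3\eta$, there is an open set $\Omega\subset\operatorname{supp}\chi$ on which $dv\wedge d|dv|^2_{g'}\neq0$.

Consider the metrics which agree with $g'$ outside a compact subset of $\Omega$, and which have the same volume form and give the same gradient of $v$. The function $u$ solves (\ref{YTE}) for all of them. Among those in a given open neighborhood of $g'$, choose $g''$ for which the kernel of $-\ep^2\Delta_{g''}+G'(v)$ has least dimension. Let $\psi$ belong to this kernel.

Let $S$ be a field of symmetric trace-free endomorphisms, compactly supported in $\Omega$, with $S\nabla v=0$. The metrics $g''(e^{tS}\cdot,\cdot)$ belong to the same family. By minimality and upper semicontinuity, the dimension of the kernel is constant for small $t$. So the derivative of the quadratic form vanishes on the kernel:
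$$\int_M\langle S\nabla\psi,\nabla\psi\rangle\,dv_{g''}=0 .$$
Since $n-1\geq2$ and $S$ is arbitrary, $\nabla\psi$ is parallel to $\nabla v$ in $\Omega$. On a smaller open set $\psi=\Phi(v)$, and the linearized equation becomes
$$\ep^2|dv|^2\,\Phi''(v)=G'(v)\Phi(v)-G(v)\Phi'(v).$$
The functions $v$ and $|dv|^2$ are independent, so $\Phi''=0$ and $\Phi$ is a constant multiple of $G$. As $G''\neq0$, we get $\Phi=0$. By unique continuation $\psi=0$ on $M$. Thus $u$ is nondegenerate for $g''$, and $g''$ can be taken as close to $g'$ as we wish.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} N. Ackermann, M. Clapp, F. Pacella, {\it Alternating sign multibump solutions of nonlinear elliptic equations in expanding tubular domains}, arXiv:1210.4229.

\bibitem{AR} A. Ambrosetti, P. H. Rabinowitz, {\it Dual variational methods in critical point theory and applications}, J. Funct. Anal. 14 (1973).

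\bibitem{AH} B. Ammann, E. Humbert, {\it The second Yamabe invariant}, J. Funct. Anal. 235 (2006).

\bibitem{CF} M. Clapp, J. C. Fern\'andez, {\it Multiplicity of nodal solutions to the Yamabe problem}, arXiv:1612.02102.

\bibitem{Da} E. N. Dancer, {\it Uniqueness and generic non-degeneracy on strips}, Adv. Nonlinear Stud. 2 (2002), 133--145.

\bibitem{DPV} J. D\'avila, A. Pistoia, G. Vaira, {\it Bubbling solutions for supercritical problems on manifolds}, arXiv:1403.2513.

\bibitem{DMP} M. del Pino, M. Musso, F. Pacard, {\it Bubbling along boundary geodesics near the second critical exponent}, J. Eur. Math. Soc. 12 (2010).

\bibitem{DeMP} S. Deng, M. Musso, A. Pistoia, {\it Concentration on minimal submanifolds for a Yamabe type problem}, arXiv:1409.7321.

\bibitem{Ding} W. Ding, {\it On a conformally invariant elliptic equation on $\re^n$}, Comm. Math. Phys. 107 (1986).

\bibitem{FPP} J. C. Fern\'andez, O. Palmas, J. Petean, {\it Supercritical elliptic problems on the round sphere and nodal solutions to the Yamabe problem in projective spaces}, Discrete Contin. Dyn. Syst. 40 (2020).

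\bibitem{FP} J. C. Fern\'andez, J. Petean, {\it Low energy nodal solutions to the Yamabe equation}, J. Differential Equations 268 (2020).

\bibitem{JP} J. Julio-Batalla, J. Petean, {\it Nodal solutions of Yamabe-type equations on positive Ricci curvature manifolds}, arXiv:2002.01654.

\bibitem{KM} S. Karlin, J. McGregor, {\it Coincidence probabilities}, Pacific J. Math. 9 (1959).

\bibitem{Kl} W. Klingenberg, {\it Lectures on Closed Geodesics}, Springer, 1978.

\bibitem{MM} A. Malchiodi, M. Montenegro, {\it Boundary concentration phenomena for a singularly perturbed elliptic problem}, Comm. Pure Appl. Math. 55 (2002).

\bibitem{MPV} A. M. Micheletti, A. Pistoia, J. V\'etois, {\it Blow-up solutions for asymptotically critical elliptic equations on Riemannian manifolds}, Indiana Univ. Math. J. 58 (2009).

\bibitem{Ra} H.-B. Rademacher, {\it Simple closed geodesics in dimensions $\geq3$}, J. Fixed Point Theory Appl. 26 (2024).

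\bibitem{St} P. Stefaniak, {\it Geometrically distinct unbounded continua of solutions for Yamabe-type equations}, arXiv:2610.03292.

\bibitem{Uh} K. Uhlenbeck, {\it Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976).

\bibitem{Wh} G. B. Whitham, {\it Linear and Nonlinear Waves}, Wiley, 1974.

\end{thebibliography}

\end{document}
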